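\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$ \medskip}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A short proof of the classification of exceptional surgeries on
large arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{Mathematics subject classification (2020): {\em
Primary 57K10, 57K30.}}
\footnotetext[2]{Keywords and phrases: Arborescent knots, toroidal
surgery, handlebodies, waves}

\begin{abstract}
Y.-Q.~Wu proved that only three large arborescent knots have an
exceptional Dehn surgery, and that each has just one, which is
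toroidal.  We give a short and elementary proof.  It rests on one disk
and one curve in the exterior of the Montesinos tangle $T(1/3,-1/2)$.
These determine the knots, the slopes, and the two pieces into which
the torus cuts the surgered manifold.
\end{abstract}

\section{Introduction}

A sphere meeting a knot $K\subset S^3$ in four points is a {\it Conway
sphere\/} if its intersection with the exterior $E(K)$ is
incompressible.  An arborescent knot with such a sphere is called {\it
large}.  It is of {\it type II\/} if the sphere can be chosen so that
each side is a Montesinos tangle of the form $T(r,1/2)$.  For a
non-meridional slope $\delta$, the surgery $K(\delta)$ is {\it
exceptional\/} if it is reducible, toroidal, or small Seifert fibred,
that is, fibred over $S^2$ with at most three singular fibres.

Two earlier results form the background.  Every large arborescent knot
is hyperbolic, by a theorem of Bonahon and Siebenmann; see [FG, Theorem
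1.5].  If such a knot is not of type II, then every nontrivial surgery
on it is Haken and hyperbolic [Wu1, Theorem 3.6].  Starting from these,
Wu [Wu2] dealt with the type II knots and obtained the following
classification.  The knots $K_i$ are described in Definition 2.1.

\begin{thm} {\rm (Wu)}
A nontrivial surgery $K(\delta)$ on a large arborescent knot $K$ is
exceptional if and only if $(K,\delta)$ is isotopic to one of
$(K_1,3)$, $(K_2,0)$, $(K_3,-3)$.  These three surgeries are toroidal,
and the three knots are distinct.
\end{thm}

The proof in [Wu2] cuts a torus into six kinds of disks in four
rational tangles, and follows their boundaries by train tracks and
relative framings.  Incompressibility is obtained from handle addition,
a tubing lemma, and a result on closed surfaces in $E(K)$.  Reducible
and small Seifert fibred surgeries are excluded by essential
laminations [Wu1, GO, Br].  None of these steps is needed here.  Apart
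from the two background results we use only textbook topology.

We keep from [Wu2] the Euler characteristic count of Lemma 3.1, and the
use of a symmetry to normalize the gluing map.  Our disk $E$ is a union
of Wu's special disks, and the torus we construct is his.  Lemma 2.2 is
a form of the classical wave argument; compare [HH, Section 4].  Euler
characteristic counts for singular surfaces, as in Proposition 3.3,
appear in [CR] and [Wu3].

Section 2 uses waves to list the disks in a tangle space which cross
the tube around the unknotted string only twice.  In Section 3 a single
count excludes reducible and small Seifert fibred surgeries, and shows
that an incompressible torus is made of these disks and of annuli.  In
Section 4 we find the gluing map by going once around a puncture of the
torus, and the slope from a linking number.  Section 5 constructs the
torus and shows that it is incompressible: one side is Seifert fibred
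over a disk with two singular fibres, and the other has the fundamental
group of the figure eight knot.

We write $N(X)$ for a regular neighborhood of $X$, and $M|F$ for $M$
cut along $F$.  Homeomorphisms between tangles preserve orientation but
may move the endpoints.

\section{Disks in tangle spaces}

The ball $B$ of a tangle is drawn as a square pillowcase.  It has a
front, a back and four sides, and the strings end at NW, NE, SW, SE.
The rational tangle $T(r)$ comes from pushing two arcs of slope $r$ on
$\bdd B$ into $B$; the disks they sweep out are its {\it bridge disks}.
Thus for $n>0$ the tangle $T(1/n)$ is a column of $n$ crossings, which
are positive when both strings point down.  The tangle $T(r,s)$ has
$T(r)$ on the left and $T(s)$ on the right.  Up to homeomorphism it
depends only on $r$ and $s$ mod $1$.

To form $T(r,s;n)$, give the lower endpoints of $T(r,s)$ $n$ half
turns, counterclockwise as seen from outside $B$.  (These are the left
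hand half twists of [Wu2].)  In a diagram, this attaches $T(1/n)$ below
$T(r,s)$.

\begin{defn} {\rm Put $T^+=T(1/3,-1/2;4)$.  Let $T^-=T(-1/3,1/2;-4)$ be
its image under the reflection exchanging front and back.  Let $\eta$
be the reflection of $\bdd B$ which fixes NE and SW, exchanges NW and
SE, and preserves the front and the back.  Then $K_1,K_2,K_3$ are the
knots
$$T^+\cup_\eta T^+,\qquad T^+\cup_\eta T^-,\qquad T^-\cup_\eta T^-.$$}
\end{defn}

Let $C$ be a nonseparating disk in a genus two handlebody $H$.  The two
copies of $C$ on the boundary of the solid torus $W=H|C$ will be called
{\it spots}.  A {\it wave\/} is an arc on $\bdd W$, with interior
outside the spots and both ends on the same spot, which becomes a
meridian of $W$ when closed up in that spot.

\begin{lemma}
Let $D$ be an essential disk in $H$ such that $\bdd D$ meets $\bdd C$
minimally.  If $\bdd D\cap\bdd C=\emptyset$, then $\bdd D$ is a
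meridian of $W$ or bounds a disk on $\bdd W$ containing at least one
spot.  Otherwise $\bdd D$ contains two waves with disjoint interiors.
\end{lemma}

\proof The first statement is clear.  For the second, remove the
circles of $D\cap C$ and take two outermost subdisks of $D$.  Each
meets $\bdd D$ in an arc $\omega$ with both ends on one spot $C'$, and
$\omega$ closes up to a curve bounding a disk in $W$.  If $\omega$ is
not a wave, it cuts a disk off $\bdd W-\Int C'$.  By minimality this
disk contains the other spot $C''$, and every arc of $\bdd D$ leaving
$C''$ ends on $C'$.  Counting the ends of $\omega$ as well, we find
more points of $\bdd D$ on $C'$ than on $C''$, which is absurd. \qed

Now let $T=T(p/q,-1/2)$, with $q\ge3$ odd.  Denote by $\sigma$ the
unknotted string from NE to SE, and by $\tau$ the string from NW to SW.
The tangle space $H=B-\Int N(\sigma\cup\tau)$ has boundary $P\cup U\cup
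V$, where $P\subset\bdd B$ is a four-punctured sphere and $U,V$ are the
tubes around $\sigma,\tau$.  Let $u,v$ be the cores of $U,V$.

\begin{lemma}
$H$ is a genus two handlebody, and every essential disk in $H$ meets
$u$ at least $q-1$ times.
\end{lemma}

\proof The two rational tangle spaces are glued along a twice punctured
disk $Q$.  Call an arc of $Q$ which separates the punctures a {\it
chord}.  The disk $C_0$ separating the strings of $T(p/q)$ meets $Q$ in
$q$ parallel chords, and the bridge disk of $\sigma$ meets $Q$ in one
chord.  Attach $q$ parallel copies of the latter to $C_0$.  This gives
a disk $C$ meeting $u$ in $q$ points.

The disk $C$ cuts the left tangle space into two solid tori, and the
right one into a solid torus and $q-1$ slabs.  Each solid torus is the
exterior of a trivial subarc of $\tau$ in a ball.  The three are glued
in a row along longitudinal annuli in $Q$, and each slab is attached
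along a disk.  So $W=H|C$ is a solid torus whose core is a meridian of
$\tau$, and $H$ is a handlebody.

Each slab contains an arc of $u$.  Slide this arc through the slab,
keeping its ends on $C$, to a segment of the right side of $T(p/q)$
between consecutive chords.  These segments lie alternately on the two
sides of $C_0$, and each meets the bridge disks of $T(p/q)$ once.
Hence at each spot $u$ has $k=(q-1)/2$ loops which close up to
longitudes of $W$.  The remaining arc of $u$ joins the two spots.  In
particular $u$ and $\bdd C$ form no bigon, so the boundary of an
essential disk $D$ can be made to meet both minimally.

Apply Lemma 2.2.  A meridian missing the spots meets all $2k$ loops.
The boundary of a disk containing a spot meets each of the $k$ loops at
that spot at least twice.  A wave at one spot meets the $k$ loops at
the other.  In all cases $|\bdd D\cap u|\ge 2k$. \qed

\begin{cor}
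A loop on $\bdd H$ which is null-homotopic in $H$ but not in $\bdd H$
crosses $u$ at least twice.  In particular $P$ is incompressible.
\end{cor}

\proof By Lemma 2.3 and the Loop Theorem, the twice punctured torus
$P\cup V$ is $\pi_1$-injective in $H$.  So the loop crosses $u$.  If it
did so only once, a spanning arc of $U$ would be homotopic in $H$, rel
endpoints, to a path in $P\cup V$.  This path would conjugate one
boundary curve of $P\cup V$ to the other in $H$, hence in $P\cup V$,
which is impossible. \qed

For the rest of this section $H$ is the tangle space of $T^\pm$.

\begin{lemma}
There is a disk $E$ in $H$ whose boundary, starting at {\rm NW}, runs
down $V$, along the bottom side, up $U$, down the right side, up $U$
again, and back along the top side.
\end{lemma}

\proof By reflection it suffices to treat $T^+$.  In $T(1/3,-1/2)$ take
all four bridge disks, using two parallel copies of that of $\sigma$.
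On either pillowcase their arcs cross the vertical middle circle three
times on the front and three times on the back.  Label these points
$1,2,3$ and $1',2',3'$ from bottom to top.  The pieces of the arcs, all
of which avoid the top and bottom sides, are as follows.
\begin{center}
\begin{tabular}{c|c|c}
 & left half & right half\\ \hline
$T(1/3)$ & SW--$1$, \ $2$--$1'$, \ $3$--$2'$, \ NW--$3'$
 & SE--$1'$, \ $1$--$2'$, \ $2$--$3'$, \ NE--$3$\\
$T(-1/2)$ & SW--$1'$, \ $1$--$2'$, \ $2$--$3'$, \ NW--$3$
 & SE--$1$, \ SE--$2$, \ $1'$--$3$, \ NE--$2'$, \ NE--$3'$
\end{tabular}
\end{center}
The two halves being glued carry the same pattern, so the five disks
join in a chain to form a disk $E$.  It crosses $V$ once and $U$ twice,
and meets $P$ in the arcs
\begin{center}
SW--$1$--SE, \qquad NW--$3'$--NE, \qquad SE--$2$--$1'$--$3$--$2'$--NE.
\end{center}
The first two are isotopic to the bottom and top sides.  The third has
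slope $-1/4$, so the four half turns carry it to the right side.  The
order of traversal is forced because $\bdd E$ is connected. \qed

The complement of $\bdd E\cup U$ in $\bdd H$ consists of a disk in $P$
and a band in $V$, so it is an annulus.  Its core $f$ is the union of
the left side and an arc along $V$.

\begin{lemma}
Direct $\sigma$, $\tau$ and $f\cap V$ from their upper to their lower
ends, and orient $u,v$ by the right hand rule.  Then $[f]=\pm(3u+6v)$
in $H_1(H)$, the sign being that of $T^\pm$.  Moreover $f$ winds three
times around the solid torus $W=H|E$.
\end{lemma}

\proof Consider $T^+$ and write $[f]=\alpha u+\beta v$.  Then $\alpha$
is the linking number of $\tau$ and $\sigma$, closed up by the left and
right sides.  They cross six times.  At the four added crossings both
run down, and at the two crossings of $T(-1/2)$ the string $\tau$ runs
up while $\sigma$ runs down.  All six crossings are therefore positive,
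and $\alpha=3$.  Since $\bdd E$ runs once down $V$ and twice up $U$,
and $f$ misses $E$, we have $\beta-2\alpha=0$.  Reflection reverses the
signs of $\alpha$ and $\beta$.

As $E$ crosses $V$ once, it is a parallelism between $\tau$ and an arc
on the boundary of the solid torus $B-\Int N(\sigma)$.  Hence $W$ is a
deformation retract of that solid torus, in which $f$ has winding
number $|\alpha|=3$. \qed

Call an arc in $P$ {\it horizontal\/} if it joins NW to NE or SW to SE,
{\it vertical\/} if it joins NW to SW or NE to SE, and {\it diagonal\/}
if it joins opposite punctures.  These words refer only to the
endpoints.  A {\it copy\/} of a curve or disk is its image under an
isotopy of $H$ preserving $P$.  A {\it triangle\/} is a copy of $E$.  A
{\it quadrilateral\/} is a disk which crosses each of $U,V$ twice, and
meets $P$ in four arcs that are alternately horizontal and diagonal.

\begin{lemma}
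An essential disk $D$ in $H$ meeting $u$ twice is isotopic to a
triangle or a quadrilateral.
\end{lemma}

\proof Since $\bdd E$ crosses $u$ twice in the same direction, we may
make $\bdd D$ meet both curves minimally, and both arcs of $u$ on $\bdd
W$ join the two spots.  With a diameter of each spot, these arcs form a
simple closed curve $u^*$.  Its complement is an annulus with core $f$,
so every meridian of $W$ meets $u^*$ at least three times.  Thus $\bdd
D$ is not a meridian.  A wave can be closed up by an arc crossing the
diameter at most once, so it meets $u$ at least twice, and $\bdd D$
cannot contain two waves.  By Lemma 2.2, $\bdd D$ bounds a disk
$\Delta\subset\bdd W$ containing one or both spots.  If it contains
one, $D$ is parallel to $E$.

If it contains both, $\Delta\cap u^*$ is a single arc through both
spots.  Hence $D$ is the band sum of the spots along an arc of $u$.  To
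form $\bdd D$, we delete the first passage through $U$ from one
push-off of $\bdd E$ and the second passage from the other.  This
leaves two paths from NE to SE,
\begin{center}
(right, $U$, top, $V$, bottom) \quad and \quad (top, $V$, bottom, $U$,
right),
\end{center}
which are then joined at both ends.  Each junction merges a right side
and a horizontal side into a diagonal arc.  The result is a
quadrilateral. \qed

\section{Index of surfaces in the surgered manifold}

In this section and the next, $(S^3,K)=T_1\cup T_2$ is a type II knot,
with $T_i$ homeomorphic to $T(p_i/q_i,-1/2)$.  Here $q_i$ is odd since
$T_i$ has no closed component, and $q_i\ge3$ since $T_i$ is not
rational.  Objects of Section 2 belonging to $T_i$ carry the subscript
$i$.  Thus $K(\delta)=H_1\cup H_2\cup J$, where $H_1\cap H_2=P$ and $J$
is the attached solid torus.  The tubes lie on $\bdd J$ in the cyclic
order $U_1,U_2,V_1,V_2$.  Let $d\ge1$ be the denominator of $\delta$.

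Let $\Sigma$ be a compact connected oriented surface, and $g:\Sigma\to
K(\delta)$ a map with $g(\bdd\Sigma)\subset\Int H_1$.  We always
arrange that $g^{-1}(J)$ consists of $n\ge0$ disks, the {\it vertices},
each mapped homeomorphically to a meridian disk of $J$ which crosses
each tube $d$ times, and that $g$ is transverse to $P$.  Then
$g^{-1}(P)$ consists of some circles and $2dn$ arcs, the {\it edges}.
They cut the complement of the vertices into {\it faces}, and the
boundaries of the vertices into {\it corners}.  Let $c(G)$ be the
number of corners of a face $G$ which are mapped to $U_1\cup U_2$.

Say that $g$ is {\it reduced\/} if no edge is homotopic in $P$ into
$\bdd P$ rel endpoints, and no circle of $g^{-1}(P)$ bounding a disk
face is null-homotopic in $P$.

\begin{lemma}
Suppose $g$ is reduced, $g^{-1}(P)\ne\emptyset$ and $\chi(\Sigma)\ge0$.
Then $\chi(\Sigma)=0$, $(d-1)n=0$, and each face is either a disk with
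$c=2$ or an annulus with $c=0$.
\end{lemma}

\proof We have $\sum\chi(G)=\chi(\Sigma)-n+2dn$ and $\sum c(G)=2dn$, so
$$\sum_G\Big(\chi(G)-\frac12c(G)\Big)=\chi(\Sigma)+(d-1)n\ \ge\ 0 .$$
The boundary of a disk face is either an essential loop in $P$, or
alternates between essential arcs in $P$ and in the tubes.  It is
therefore essential in $\bdd H_i$, and $c\ge2$ by Corollary 2.4.  So no
term on the left is positive, and all terms vanish. \qed

\begin{lemma}
(1) Any $g$ can be made reduced by changing it on disks in
$\Int\Sigma$.

(2) If $K(\delta)$ is reducible, it contains a reduced embedded sphere
with $n>0$.  If it is irreducible and toroidal, it contains a reduced
embedded torus with $n>0$.
\end{lemma}

\proof Suppose an edge $e$ has both ends on the same component of $\bdd
P$.  The oriented vertex boundaries cross $e$ in opposite directions at
its two ends, whereas an oriented curve of slope $\delta$ always
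crosses that component in the same direction.  So $e$ joins two
distinct vertices, whose boundaries are oppositely oriented on $\bdd
J$.  (This is the parity rule of [CGLS].)

(1) If $e$ is homotopic into $\bdd P$, take a disk neighborhood of $e$
and its two vertices.  Since $\pi_1(\bdd J)$ is abelian, its boundary
is null-homotopic in $E(K)$.  Redefining $g$ on this disk lowers $n$ by
two.  If a circle bounding a disk face is null-homotopic in $P$, map
the face into $P$ and push it off to the other side.  Both moves lower
$(n,|g^{-1}(P)|)$ in lexicographic order.

(2) Minimize the same pair over all essential spheres, or over all
incompressible tori.  Then $n>0$ because $K$ is hyperbolic.  A trivial
circle innermost on $P$ could be removed by surgery along the disk it
bounds.  A trivial edge outermost on $P$ would give an isotopy removing
its two vertices. \qed

\begin{prop}
$K(\delta)$ is irreducible and is not small Seifert fibred.
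\end{prop}

\proof Irreducibility is immediate from Lemmas 3.1 and 3.2(2).  The
group of a small Seifert fibred space is finite or has nontrivial
center, so it is enough to show that $\pi=\pi_1(K(\delta))$ is infinite
with trivial center.  By Lemma 3.1 a reduced disk lies in $H_1$.  Hence
the rank two free group $\pi_1(H_1)$ injects into $\pi$.

There is a loop $\gamma$ in $\Int H_1$ which is not freely homotopic in
$H_1$ into $P\cup V_1$.  Indeed, $H_1\cup N(\sigma_1)$ is the exterior
of a 2-bridge knot of determinant $q_1$, and its boundary contains
$P\cup V_1$.  Its group maps onto the dihedral group of order $2q_1$,
with the peripheral subgroup going to a subgroup of order two.  Any
$\gamma$ whose image is a nontrivial rotation will do.

Let $h\in\pi$ be central.  There is a map of an annulus sending both
boundary curves to $\gamma$ and a spanning arc to a loop representing
$h$.  Changes on interior disks preserve these properties, so we may
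take it reduced.  If it met $P$, then by Lemma 3.1 the face containing
a boundary curve would be a homotopy of $\gamma$ into $P\cup V_1$.
Thus the annulus lies in $H_1$.  So $h$ is a central element of
$\pi_1(H_1)$, and $h=1$. \qed

\begin{prop}
If $K(\delta)$ is toroidal, then $\delta$ is an integer and each $T_i$
is homeomorphic to $T^+$ or $T^-$.  There is an embedded torus $F$ with
$n>0$, each face of which is a triangle, a quadrilateral, or an annulus
missing $U_1\cup U_2$, whichever homeomorphisms are chosen.
\end{prop}

\proof Let $F$ be the torus of Lemma 3.2(2), and apply Lemma 3.1.  We
get $d=1$.  There are corners on $U_i$, so $H_i$ contains an essential
disk meeting $u_i$ twice.  Lemma 2.3 gives $q_i=3$, so $T_i$ is
homeomorphic to $T^\pm$.  The disk faces are given by Lemma 2.7.  The
isotopy there can be taken to preserve $P$, because both boundary
curves meet $\bdd P$ minimally. \qed

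\section{The gluing map and the boundary slope}

Suppose $K(\delta)$ is toroidal.  Identify $T_i$ with $T^{\e_i}$, where
$\e_i=\pm1$, and let $F$ be the reduced torus of Proposition 3.4.

\begin{lemma}
An edge of $F$ is horizontal for one tangle if and only if it is
vertical for the other.  The boundary curves of faces in $H_i$ which
contain edges are $n/2$ copies of $\bdd E_i$ and $n/2$ copies of $f_i$.
\end{lemma}

\proof Each tube carries $n$ corners, so $H_i$ contains $n/2$ disk
faces.  If $t_i$ of them are triangles, the disk faces account for
$n-t_i$ of the corners on $V_i$.  The other $t_i$ lie on boundary
curves of annuli.  When $t_i>0$ these curves miss both $U_i$ and a copy
of $\bdd E_i$, so they are $t_i$ copies of $f_i$.  We read off the
following facts about each tangle $T_i$.
\begin{itemize}
\item[(a)] Exactly half of the $2n$ edges are horizontal.
\item[(b)] No corner on $U_i$ has horizontal edges at both ends.
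\item[(c)] A corner in $H_i$ with a diagonal edge at one end has a
horizontal edge at the other.
\item[(d)] If there is a vertical edge, some corner on $V_i$ has
vertical edges at both ends.  If there is none, every corner in $H_i$
joins a horizontal edge to a diagonal one.
\end{itemize}

Each edge determines one of the three ways to pair off the punctures of
$P$.  Say it has class $i$ if it is vertical for $T_i$, and class 3
otherwise.  Classes 1 and 2 are different pairings because $K$ is
connected.

Suppose class 3 is horizontal for one of the tangles, say $T_2$.  We
may assume some edge has class 2.  For if none does, then by (a) class
3 is horizontal for $T_1$ too and some edge has class 1, so we can
exchange the tangles.  By (d) there is a vertex whose corner on $V_2$
has class 2 edges at both ends.  The two adjacent corners lie in $H_1$,
and we claim that both lead to edges of class 3.  If class 2 is
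diagonal for $T_1$, this is (c).  If class 2 is horizontal for $T_1$,
then by (a) there is no edge of class 1, and the claim follows from
(d).  So the fourth corner of the vertex, which lies on $U_2$, has
class 3 edges at both ends.  This contradicts (b).

Hence class 2 is horizontal for $T_1$, and class 1 for $T_2$.  By (a)
no edge has class 3.  So there are no quadrilaterals, and $t_i=n/2$.
\qed

The next lemma does not assume that $K$ has a toroidal surgery.

\begin{lemma}
Let $(S^3,K)=T^{\e_1}\cup_\eta T^{\e_2}$.  Let $\Gamma_i\subset\bdd
H_i$ be a disjoint union of $k\geq 1$ copies of $\bdd E_i$ and $k$
copies of $f_i$, with $\Gamma_1\cap P=\Gamma_2\cap P$.  Then the arcs
of $\Gamma_1\cup\Gamma_2$ on the tubes form $2k$ curves of slope
$3(\e_1+\e_2)/2$.
\end{lemma}

\proof Orient $K$ so that it runs down $\tau_1$, up $\tau_2$, up
$\sigma_1$ and down $\sigma_2$.  The two strings of each tangle are
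oppositely directed, so by Lemma 2.5 we can orient $\Gamma_i$ to follow
$K$ along every tube.  Lemma 2.6 then gives
$$lk(f_i,K)=\e_i(6-3)=3\e_i,\qquad\text{while}\qquad lk(\bdd
E_i,K)=0.$$
An arc of $\Gamma_i\cap P$ starts where $K$ leaves $T_i$ and ends where
$K$ enters $T_i$.  These arcs therefore cancel in the cycle
$\Gamma_1+\Gamma_2$.  What remains is an embedded 1-manifold on $\bdd
N(K)$ which runs $2k$ times along $K$, always in the same direction,
and has linking number $3k(\e_1+\e_2)$ with $K$.  The lemma follows,
since $\e_1+\e_2$ is even. \qed

\begin{prop}
A type II knot $K$ has at most one toroidal slope $\delta$, and if it
has one then $(K,\delta)$ is isotopic to $(K_1,3)$, $(K_2,0)$ or
$(K_3,-3)$.
\end{prop}

\proof By Lemma 4.1 the edges of $F$ are parallel to the four sides of
either pillowcase, and each side occurs.  So the gluing map $\varphi$
can be isotoped to take sides to sides, exchanging horizontal and
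vertical.  Then $\eta^{-1}\varphi$ preserves orientation and each pair
of opposite sides.  Hence it is isotopic to an element of the group
generated by the half turns $\rho,\rho'$ of the pillowcase about its
horizontal and vertical axes.  Since $\eta\rho'=\rho\eta$, we can write
$\varphi=\rho^a\eta\rho^b$.

The map $\rho$ extends to a homeomorphism of $T^\pm$.  It preserves
both rational tangles, and it commutes with the four half turns, which
are two Dehn twists along a $\rho$-invariant circle.  After changing
the identifications of $T_i$ with $T^{\e_i}$, we thus have
$\varphi=\eta$.  As $\eta$ is an involution, $K$ is $K_1$, $K_2$ or
$K_3$ according as $\e_1+\e_2$ is $2$, $0$ or $-2$.  Lemmas 4.1 and 4.2
give $\delta=3(\e_1+\e_2)/2$.  The signs $\e_i$ can be fixed
independently of $\delta$, so $\delta$ is unique. \qed

\section{The three toroidal surgeries}

Let $(S^3,K)=T^{\e_1}\cup_\eta T^{\e_2}$ and $\delta=3(\e_1+\e_2)/2$.
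By Corollary 2.4, $K$ is a large arborescent knot of type II.  We
divide $K(\delta)$ into two pieces.

Regard $W_i$ as the closure of $H_i-N(E_i)$.  Let $A_i$ be a thin
annular neighborhood of $f_i$ on $\bdd W_i$.  Push the interior of the
complementary annulus into $W_i$.  It cuts $W_i$ into a solid torus
$W_i'$, around which $A_i$ winds three times, and a collar $Y_i$ of
that complementary annulus.  Note that $Y_i$ contains both spots.

The set $X_i=N(E_i)\cup W_i'$ meets $P$ in four bands along the sides,
which we take to be the same for $i=1,2$.  By Lemma 4.2 with $k=1$,
$X_1\cup X_2$ meets $\bdd J$ in two annuli of slope $\delta$.  The four
meridian disks bounded by their boundary curves cut $J$ into four
2-handles.  Attach these alternately to $X_1\cup X_2$ and to $Y_1\cup
Y_2$, and call the results $X$ and $Y$.  Then $K(\delta)=X\cup Y$ and
$X\cap Y=\bdd X=\bdd Y$.

\begin{lemma}
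$X$ is Seifert fibred over a disk with two singular fibres of order
three.  In particular $\bdd X$ is a torus, incompressible in $X$.
\end{lemma}

\proof The disks $E_1,E_2$ and the cores of the two 2-handles of $X$
form a connected surface $A$ with boundary $f_1\cup f_2$.  It has eight
0-cells on $\bdd P$, four 1-cells in $P$, eight 1-cells on the tubes,
and four 2-cells.  So $\chi(A)=0$, and $A$ is an annulus.  Now $X$ is
the union of $W_1'$, $A\times I$ and $W_2'$, with $\bdd A\times
I=A_1\cup A_2$.  Thus it consists of two solid tori glued along an
annulus which winds three times around each. \qed

\begin{lemma}
$\pi_1(Y)$ is the group of the figure eight knot.  In particular $\bdd
Y$ is incompressible in $Y$.
\end{lemma}

\proof The solid tori $Y_1,Y_2$ meet in two disks of $P$, one $O$ on
the front and one $O'$ on the back.  Each tube of $T_i$ meets $Y_i$ in
two strips.  By Lemma 2.5, $\bdd E_i$ follows the top and bottom sides
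counterclockwise, and the right side clockwise.  So the boundary of one
spot follows the top and bottom sides in $O$ and the right side in
$O'$, and for the other spot $O$ and $O'$ are exchanged.

Direct all strips downward.  We see that the strips on $U_i$ are a path
$a_i$ from $O$ to $O'$ and a path $b_i$ from $O'$ to $O$.  The strips
on $V_i$ are loops at $O$ and at $O'$, and they are homotopic across
the spots to $a_ib_i$ and $b_ia_i$ respectively.  These loops are
parallel to $f_i$, so each generates $\pi_1(Y_i)$.  Hence $Y_1\cup Y_2$
is homotopy equivalent to the graph with vertices $O,O'$ and edges
$a_1,b_1,a_2,b_2$.

There are two routes along $K$ from NE to SW.  One goes down $U_1$ and
then down $V_2$, the other down $U_2$ and then down $V_1$.  The two
2-handles of $Y$ identify these routes, starting in $O$ and in $O'$
respectively.  The relations are therefore
$$a_1\,b_2a_2=a_2\,b_1a_1,\qquad b_1\,a_2b_2=b_2\,a_1b_1 .$$
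Collapse the edge $a_2$, and put $w=a_1$, $x=b_1$, $y=b_2$.  Then
$$\pi_1(Y)=\langle x,y \mid wy=xw\rangle,\qquad w=y^{-1}xyx^{-1},$$
which is the standard 2-bridge presentation of the figure eight knot
group.  This group is neither cyclic nor a nontrivial free product,
whereas a compression of the torus $\bdd Y$ would split off a free
factor $\mathbb Z$. \qed

\medskip\noindent{\bf Proof of Theorem 1.1.}
Suppose $K(\delta)$ is exceptional.  Then $K$ is of type II by [Wu1,
Theorem 3.6], and $K(\delta)$ is toroidal by Proposition 3.3.  By
Proposition 4.3, $(K,\delta)$ is one of the three pairs.  Conversely,
for each of these pairs Lemmas 5.1 and 5.2 give a torus which is
incompressible on both sides, so $K(\delta)$ is toroidal.  The three
knots are distinct because their toroidal slopes are unique and
different. \qed

\end{document}
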